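\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\val{\operatorname{val}}
\newcommand\ct{\operatorname{ct}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Pow{\operatorname{Pow}}
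\newcommand\Fr{\mathrm{Fr}}
\newcommand\Int{\mathrm{Int}}
\newcommand\Ser{\mathrm{Ser}}
\newcommand\Null{\mathrm{Null}}
\newcommand\imp{\ensuremath{\Rightarrow}}

\title{On irrational varieties all of whose specializations are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We show that
rationality of the geometric generic fiber of a smooth projective family over $k$
can be tested on the closed fibers if and only if $k$ has infinite transcendence
degree. More precisely, for every $p$ and $n$ we construct a smooth family of Fano
varieties over a dense open subset of $\Aff^n_{\overline{\FF}_p}$ whose geometric
generic fiber is not retract rational, while every other geometric fiber is
rational. In particular, the specialization theorem for N\'eron--Severi groups
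over global function fields has no analogue for rationality. The main step is a
Diophantine definition of algebraic dependence by a projective scheme.
\end{abstract}

\section{Introduction}

The degeneration method of Voisin \cite{Voi} and Colliot-Th\'el\`ene--Pirutka
\cite{CTP} has shown that the very general member of many families of Fano
varieties is irrational; see \cite{Sch-survey} for a survey. Such a statement
excludes countably many proper subvarieties of the parameter space. Over a
countable field they might cover all closed points, so examples over small fields
require a separate argument. This has been supplied for particular families, for
instance in \cite{CTP,Tot,Sch}. One would like a general principle.

\begin{quote}
Let $k$ be algebraically closed and let $X\to S$ be a smooth projective family over
an integral $k$-variety. If the geometric generic fiber is irrational, must some
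closed fiber be irrational?
\end{quote}

For the Picard number such a principle exists. Some closed fiber has the same Picard
number as the geometric generic fiber in each of the following cases:
\begin{itemize}
\item $k$ has characteristic zero, by Andr\'e \cite{And} and Maulik--Poonen \cite{MP};
\item $k$ has characteristic $p$ and $k\neq\overline{\FF}_p$, by Ambrosi \cite{Amb}
and Christensen \cite{Chr}.
\end{itemize}

This paper answers the question for every algebraically closed field of positive
characteristic. The answer is positive only when it is so for a formal reason (see
Theorem~\ref{equiv}).

\begin{theorem*}
Let $k$ be an algebraically closed field of characteristic $p>0$. The following are
equivalent:
\begin{enumerate}[(i)]
\item $k$ has finite transcendence degree over $\FF_p$;
\item there is a smooth family of Fano varieties over a dense open subset of
$\Aff^1_k$ such that every closed fiber is rational and the geometric generic fiber
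is not retract rational.
\end{enumerate}
\end{theorem*}

A variety that is not retract rational is neither rational nor stably rational. The
theorem follows from a sharper one: over a base of any positive dimension over
$\overline{\FF}_p$, the locus of geometrically rational fibers can be exactly the
complement of the generic point (Theorem~\ref{main}).

Hassett, Pirutka and Tschinkel \cite{HPT} found complex families with dense rational
fibers and irrational very general fiber. Their rational fibers come from extra Hodge
classes, and the specialization theorems above suggest that a mechanism of this kind
cannot reach every closed point unless $k=\overline{\FF}_p$. The main content of the
theorem is therefore the case of positive transcendence degree, starting with the
algebraic closure of a global function field. We know of no earlier example over such
a field.

\medskip

The proof has two parts. In Sections~\ref{sec:frob} and~\ref{sec:ct} we construct a
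system of quadratic forms over a rational function field in two variables $s,u$. It
depends on constants $x_1,\dots,x_n$, and it is isotropic exactly when they satisfy a
polynomial relation over $\overline{\FF}_p$ that is not divisible by the last variable
(Theorem~\ref{dioph}). One system must detect relations of every degree. To achieve
this, we write an arbitrary polynomial in $x$ as the constant term of a Laurent
polynomial in $s$ given by a formula of fixed length, and we test constant terms with a
Brauer class.

This part borrows from work on Hilbert's tenth problem. Defining Frobenius powers by
Artin--Schreier equations is an idea of Pheidas \cite{Phe}, and Brauer classes in two
variables were used as Diophantine tests by Kim and Roush \cite{KR}. Over finite
constant fields much stronger definability theorems are known, see Demeyer \cite{Dem}
and Pasten--Vidaux \cite{PV}. Our constraints are different: the constant field is an
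arbitrary algebraically closed field, and the equations must have no spurious solutions
at infinity.

In Section~\ref{sec:geom} we turn isotropy into rationality. Rationality comes from the
classical projection of an intersection of quadrics from a linear subspace.
Irrationality comes from anisotropy over the residue field of a valuation, which
confines rational curves to one residue class. This is a form of the specialization of
$R$-equivalence (\cite{Kol-spec}, see also \cite{CTP,A1}), combined with an argument of
Springer \cite{Spr}. We give a direct proof, and claim no novelty for the principle.

\medskip

We do not settle the question in characteristic zero. The first part of the proof
depends on the Frobenius, and it says nothing about $k=\overline{\QQ}$.

\section{Preliminaries}

We fix a prime $p$ and write $\kappa=\overline{\FF}_p$. The letters $q,q',q_0$ denote
powers of $p$, possibly equal to $1$. We write $\wp(f)=f^p-f$.

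\subsection{Retract rationality}

\begin{definition}
An integral variety $X$ over a field $K$ is \emph{retract rational} if there are dense
open subsets $U\subseteq X$ and $U'\subseteq\Aff^a_K$, for some $a$, and morphisms
$U\to U'\to U$ whose composite is the identity.
\end{definition}

One may replace $U$ by any dense open subset, after shrinking $U'$. Rationality and
retract rationality are unaffected by an extension of algebraically closed base fields,
by spreading out and specializing.

\subsection{Anisotropic quadratic maps}

A \emph{quadratic map} over a field $E$ is a tuple $Q:E^N\to E^m$ of quadratic forms. It
is \emph{isotropic} if it has a nonzero zero, and \emph{anisotropic} otherwise. The
valuation of a vector is the minimum of the valuations of its coordinates.

\begin{lemma}\label{residual}
Let $Q$ be a quadratic map with coefficients in the valuation ring of a valued field
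$L$. If its reduction is anisotropic over the residue field, then
$\val(Q(y))=2\val(y)$ for every $y\in L^N$.
\end{lemma}

\begin{proof}
If $y\ne0$, scale it so that $\val(y)=0$. Its residue is nonzero, hence so is the
residue of $Q(y)$.
\end{proof}

In particular, an anisotropic quadratic map over $E$ stays anisotropic over
$E(\!(T)\!)$, and hence over $E(T)$.

\subsection{Artin--Schreier symbols}

Let $E$ be a field of characteristic $p$. For $f\in E$ we have $f^q-f\in\wp(E)$. At a
discrete valuation of $E$, a pole of an element of $\wp(E)$ has order divisible by $p$.

\begin{fact}[{\cite[Chapter~XIV]{Ser}}]\label{symbol}
For $g\in E$ and $h\in E^\times$ there is a class $[g,h)\in\Br(E)$, additive in $g$,
multiplicative in $h$ and compatible with field extensions. It vanishes if and only if
$h$ is a norm from the algebra $E[\alpha]/(\alpha^p-\alpha-g)$.
\end{fact}

Thus $[g,h)$ is killed by $p$ and depends only on $g$ modulo $\wp(E)$. Moreover
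$[g,g)=0$ for $g\neq0$, because $g$ is the norm of $\alpha$.

\begin{lemma}\label{monomial}
Let $s\in E^\times$ and let $i$ be a nonzero integer. If $a\in E$ is a $q$-th power with
$q\geq p|i|$, then $[as^i,s)=0$.
\end{lemma}

\begin{proof}
We may assume $a\ne0$. Write $i=q'j$ with $p\nmid j$, and $a=a_1^{pq'}$. Then
$as^i=g^{q'}$ with $g=a_1^ps^j$, so $[as^i,s)=[g,s)$. Finally
$0=[g,g)=p[g,a_1)+j[g,s)=j[g,s)$.
\end{proof}

\subsection{Finite fields}

\begin{lemma}\label{four}
Every element of $\kappa$ is a sum of four elements of $\bigcup_q\mu_{q+1}$.
\end{lemma}

\begin{proof}
Let $c\in\FF_{q^2}$ with $q>1$. If $a,a'\in\mu_{q+1}$ and $\sigma=a+a'\neq0$, then
$\sigma^q=\sigma/(aa')$. So $\sigma$ determines $aa'$, and hence the unordered pair
$\{a,a'\}$. At least $q(q+1)$ ordered pairs have nonzero sum. Therefore
$\Sigma=\mu_{q+1}+\mu_{q+1}$ contains more than half of $\FF_{q^2}$, and it meets
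$c-\Sigma$.
\end{proof}

\begin{lemma}\label{moments}
Let $\mathcal{E}$ be a finite set of positive integers prime to $p$, and let
$q>(\max\mathcal{E})^2$. For every $(c_e)\in\FF_q^{\mathcal{E}}$ there is a function
$\nu:\FF_q\to\FF_p$ such that $\sum_{\zeta\in\FF_q^\times}\nu(\zeta)\zeta^e=c_e$ for all
$e\in\mathcal{E}$.
\end{lemma}

\begin{proof}
Write $q=p^d$. The characters $\zeta\mapsto\zeta^{ep^j}$ of $\FF_q^\times$, for
$e\in\mathcal{E}$ and $0\leq j<d$, are pairwise distinct. Indeed, a coincidence between
$(e,j)$ and $(e',j')$ gives, up to exchanging them, a congruence
$ep^i\equiv e'\pmod{q-1}$ with $i\equiv j-j'\pmod d$ and $0\leq i\leq d/2$. Both sides
lie in $[1,q-1]$, so they are equal, and then $i=0$ and $e=e'$.

Suppose that the $\FF_p$-linear map $\nu\mapsto(\sum_\zeta\nu(\zeta)\zeta^e)_e$ is not
onto. By duality for the trace pairing, there is a nonzero
$(a_e)\in\FF_q^{\mathcal{E}}$ with $\Tr_{\FF_q/\FF_p}(\sum_ea_e\zeta^e)=0$ for all
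$\zeta\in\FF_q^\times$. This contradicts the linear independence of characters.
\end{proof}

\section{Setup}\label{sec:setup}

Fix an odd integer $\ell\geq3$ prime to $p$. Let $C^\circ$ be the smooth affine curve
\[z^\ell=b(b-1)\]
over $\kappa$, and let $C$ be its smooth projective model. The map $b:C\to\PP^1$ has
degree $\ell$. It is totally ramified at three points $P_0,P_1,P_\infty$, lying over
$0,1,\infty$, and unramified elsewhere. Thus $2g(C)-2=\ell-3$, so $C$ has positive
genus. The function $z$ is a uniformizer at $P_0$.

The letter $\Omega$ denotes an algebraically closed extension of $\kappa$. We work with
two function fields:
\begin{itemize}
\item $F=\Omega(s,u)$, in which we construct solutions;
\item $F^+=\Omega(C\times C)$, in which we rule them out.
\end{itemize}
Here $s$ and $u$ are the functions $b$ on the two factors. The degree $[F^+:F]=\ell^2$
is prime to $p$.

\begin{definition}
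A \emph{projective condition} on variables $\xi_1,\dots,\xi_a$ is a closed subscheme of
$(\PP^1)^a\times\mathbf{P}$ over $\kappa[s,u]$, where $\mathbf{P}$ is a product of
projective spaces. For $E\in\{F,F^+\}$, a point $\xi\in\PP^1(E)^a$ is a \emph{solution
over $E$} if the fiber above $\xi$ has an $E$-point. The condition \emph{defines} a set
$D$, which may depend on $\Omega$, if for every $\Omega$ its sets of solutions over $F$
and over $F^+$ both equal $D$.
\end{definition}

\begin{remark}\label{rules}
We build projective conditions by the following rules.
\begin{enumerate}
\item They are closed under conjunction and existential quantification.
\item A polynomial equation is read after homogenizing in each variable separately. It
has its usual meaning when all its variables are finite.
\item Let $A,B$ be multihomogeneous forms of the same multidegree in some variables, and
let $\xi=[\xi':\xi'']$ be a new variable. We read $\xi=A/B$ and $\wp(\xi)=A/B$ as
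\[B\xi'=A\xi''\qquad\text{and}\qquad B(\xi'^p-\xi'\xi''^{p-1})=A\xi''^p .\]
Whenever $B\neq0$, each of these forces $\xi$ to be finite and has its usual meaning. We
abbreviate $\exists\xi\ \wp(\xi)=A/B$ to $A/B\in\wp$.
\end{enumerate}
\end{remark}

\section{Frobenius powers and algebraic constants}\label{sec:frob}

The first lemma is standard; compare \cite{Kol-dioph}.

\begin{lemma}\label{constants}
The set $\PP^1(\Omega)$ is defined by a projective condition.
\end{lemma}

\begin{proof}
Take the graph of a nonconstant morphism $C'\to\PP^1$, where $C'$ is a smooth projective
curve over $\kappa$ with $g(C')>g(C)$. Every rational map $C\times C\dashrightarrow C'$
over $\Omega$ is constant, so $C'(F^+)=C'(\Omega)$. This set maps onto $\PP^1(\Omega)$.
\end{proof}

Let $\Pow(s)=\{s^q\}_q$ and $\Pow(u)=\{u^q\}_q$. We now adapt the argument of \cite{Phe}.

\begin{lemma}\label{powers}
The sets $\Pow(s)$ and $\Pow(u)$ are defined by projective conditions.
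\end{lemma}

\begin{proof}
By symmetry it suffices to treat $s$. Put $\phi_\infty(w)=w$, and $\phi_c(w)=1/(w-c)$ for
$c=0,1$. Consider the condition
\[\phi_c(w)-\phi_c(s)\in\wp\qquad\text{for }c=0,1,\infty .\]
In homogeneous coordinates, the denominator of the expression indexed by $c$ vanishes
only at $w=c$. Every $s^q$ is a solution over $F$, since $\phi_c(s^q)=\phi_c(s)^q$.

Let $w$ be a solution over $F^+$. Embed $F^+$ in $K(C)$, where $K$ is an algebraic closure
of the function field of the second factor. The function $\phi_c(s)$ has a single pole,
at $P_c$, of order $\ell$. If $w\in\PP^1(K)$, any $c\neq w$ yields an element of
$\wp(K(C))$ with a pole of order $\ell$, which is impossible. So $w=w_1^q$, where
$w_1:C_K\to\PP^1$ is separable of some degree $d\geq1$. The function $w_1$ satisfies the
same three conditions in $K(C)$.

It follows that $\phi_c(w_1)$ has a pole of order at least $\ell$ at $P_c$, and that its
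other poles have order divisible by $p$. In particular $d\geq\ell$. At a wildly ramified
point, the exponent of the different is at least the ramification index. So the fiber of
$w_1$ over each $c$ contributes at least $d-1$ to the different, and the Hurwitz formula
gives
\[\ell-3\geq-2d+3(d-1)=d-3 .\]
Hence $d=\ell$, and the fiber over $c$ is $\ell P_c$. Thus $w_1$ and $s$ have the same
divisor and both take the value $1$ at $P_1$. So $w_1=s$.
\end{proof}

\begin{lemma}\label{Fr}
The set $\Fr=\{(c,c^q):c\in\PP^1(\Omega),\ q\text{ a power of }p\}$ is defined by a
projective condition.
\end{lemma}

\begin{proof}
Require that $c,c'\in\PP^1(\Omega)$ and that, for some $w\in\Pow(s)$,
\[\frac1{w-c'}-\frac1{s-c}\in\wp .\]
In homogeneous coordinates the denominators never vanish, and a term is $0$ when its
constant is $\infty$. Write $w=s^q$ and $c'=c_1^q$. The condition becomes
$1/(s-c_1)-1/(s-c)\in\wp$, which holds if $c_1=c$. Otherwise this function has a pole of
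order $1$ or $\ell$ on $C$, so the condition fails over $F^+$.
\end{proof}

\begin{corollary}\label{kappa}
The set $\kappa$ is defined by a projective condition.
\end{corollary}

\begin{proof}
The condition $(c,1/c)\in\Fr$ excludes $0$ and $\infty$, so it defines
$\bigcup_q\mu_{q+1}$. Apply Lemma~\ref{four} and Remark~\ref{rules}.
\end{proof}

\section{Constant terms}\label{sec:ct}

For $f\in\Omega(s)$, let $\ct(f)$ be the constant term of its expansion in
$\Omega(\!(s)\!)$. We fix $n\geq1$. The first step is to store an arbitrary finite amount
of data in the solution of one fixed condition.

\begin{lemma}\label{int}
There is a projective condition $\Int(H)$ such that:
\begin{enumerate}
\item every solution over $F^+$ lies in $\kappa(s)$;
\item for every $q>1$ and every function $\nu:\FF_q\to\FF_p$, some polynomial
$H\in\kappa[s]$ with $H|_{\FF_q}=\nu$ is a solution over $F$.
\end{enumerate}
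\end{lemma}

\begin{proof}
Let $\Int(H)$ say that there are $a,a',c\in\kappa$ and $w_1,w_2,w_3\in\Pow(s)$ with
\[\wp(H)=c\left(\frac{w_1-a'}{w_2-a}-\frac{w_3-a'}{s-a}\right).\]
The denominators are nonzero, so a solution $H$ over $F^+$ is finite. Its degree over $F$
is $1$ or $p$ and divides $\ell^2$, so $H\in F$. It is algebraic over $\kappa(s)$, which
is algebraically closed in $F$. This proves the first statement.

For the second, note that the polynomials $(\zeta-Z)^{q-1}$, for $\zeta\in\FF_q$, are
linearly independent over $\FF_q$. Indeed, evaluating a relation with coefficients
$c_\zeta$ at $Z=\zeta$ shows that each $c_\zeta$ equals the sum $\sigma$ of all of them,
and then $\sigma=q\sigma=0$.

Choose $a\in\kappa$ of degree at least $q$ over $\FF_q$. Write $\FF_q(a)=\FF_{q'}$ with
$q'=p^d$, and put
\[\phi=(s-a)^{q-1}=\frac{s^q-a^q}{s-a}.\]
The values $\phi(\zeta)\in\FF_{q'}$ are linearly independent over $\FF_p$. So there is
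$c\in\FF_{q'}$ with $\Tr_{\FF_{q'}/\FF_p}(c\phi(\zeta))=\nu(\zeta)$ for all
$\zeta\in\FF_q$. The polynomial $H=\sum_{j=0}^{d-1}(c\phi)^{p^j}$ restricts to $\nu$, and
\[\wp(H)=c(\phi^{q'}-\phi)
=c\left(\frac{s^{qq'}-a^q}{s^{q'}-a}-\frac{s^q-a^q}{s-a}\right).\qedhere\]
\end{proof}

\begin{proposition}\label{ser}
There is a projective condition $\Ser(x_1,\dots,x_n,f)$ such that, for every
$x\in\Omega^n$:
\begin{enumerate}
\item if $(x,f)$ is a solution over $F^+$, then $f\in\Omega(s)$ and $\ct(f)\in\kappa[x]$;
\item every element of $\kappa[x]$ equals $\ct(f)$ for some $f\in\Omega[s,s^{-1}]$ such
that $(x,f)$ is a solution over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Ser(x,f)$ say that $f=HWG$, where $\Int(H)$ holds and
\[W=\frac{1-s/w'}{1-s/w^p},\qquad G=s\prod_{j=1}^n\frac{1-x_j'w_j'}{1-x_jw_j}\]
for some $w,w',w_j,w_j'\in\Pow(s)$ and some $x_j'$ with $(x_j,x_j')\in\Fr$. For
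$x\in\Omega^n$, all these variables are finite and all denominators are nonzero. We have
$H,W\in\kappa(s)$, and the expansion of $G$ at $s=0$ has coefficients in $\FF_p[x]$. The
first statement follows.

Now let $y=\sum_Ic_Ix^I$ with $c_I\in\kappa$. We may let $I=(i_1,\dots,i_n)$ range over
$\{0,\dots,q_0-1\}^n$ for some $q_0>1$. Take $w_j=s^{q_0^j}$, $w_j'=w_j^{q_0}$ and
$x_j'=x_j^{q_0}$. Each factor of $G$ is then a finite geometric series, and
\[G=\sum_Ix^Is^{e(I)},\qquad e(I)=1+\sum_{j=1}^ni_jq_0^j .\]
The integers $e(I)$ are distinct and prime to $p$. Choose a large $q$ such that $\FF_q$
contains all the $c_I$. By Lemmas~\ref{moments} and~\ref{int}, there is a polynomial $H$
satisfying $\Int$ over $F$ with
$\sum_{\zeta\in\FF_q^\times}H(\zeta)\zeta^{e(I)}=-c_I$ for every $I$.

Finally take $w^p=s^q$ and $w'=s^{q'}$, where $q'$ is a power of $q$ with
$q'-q\geq\deg(HG)$. Then
\[W=1+s^{-(q-1)}+s^{-2(q-1)}+\dots+s^{-(q'-q)},\]
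so $f$ is a Laurent polynomial. Its constant term is the sum of the coefficients of $HG$
in degrees divisible by $q-1$. Hence
\[\ct(f)=-\sum_{\zeta\in\FF_q^\times}H(\zeta)G(\zeta)=\sum_Ic_Ix^I=y.\qedhere\]
\end{proof}

The next proof is a case of Schmid's residue computation; compare
\cite[Chapter~XIV, \S5]{Ser}.

\begin{proposition}\label{null}
There is a projective condition $\Null(f)$ such that:
\begin{enumerate}
\item if $f\in\Omega(s)$ is a solution over $F^+$, then $\ct(f)=0$;
\item every $f\in\Omega[s,s^{-1}]$ with $\ct(f)=0$ is a solution over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_g(\eta_0,\dots,\eta_{p-1})$ be the norm of $\sum_i\eta_i\alpha^i$ from
$E[\alpha]/(\alpha^p-\alpha-g)$. It is a form of degree $p$ whose coefficients are
polynomials in $g$. The hypersurface $N_g=s\eta_p^p$ in $\PP^p$ has an $E$-point if and
only if $[g,s)=0$. Indeed, if $g\in\wp(E)$ both statements hold. Otherwise the algebra is
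a field, so every point has $\eta_p\neq0$, and Fact~\ref{symbol} applies. We can therefore
let $\Null(f)$ say, for finite $f$, that
\[[\omega f,s)=0\quad\text{for some }\omega\in\Pow(u).\]

The second statement follows from Lemma~\ref{monomial}, applied to each monomial of
$u^qf$ with $q$ large.

For the first, suppose that $[u^qf,s)$ vanishes over $F^+$. Since $[F^+:F]$ is prime to
$p$, it vanishes over $F$. So it vanishes over $K(\!(s)\!)$, where $K$ is the perfect
closure of $\Omega(u)$. The part of $u^qf$ of positive order in $s$ lies in
$\wp(K(\!(s)\!))$ by Hensel's lemma. The finitely many terms of negative order contribute
nothing, by Lemma~\ref{monomial}. Hence $[cu,s)=0$ over $K(\!(s)\!)$, where $c^q=\ct(f)$.

If $c\neq0$, then $cu$ has a simple pole on the $u$-line. So $cu\notin\wp(\Omega(u))$, and
hence $cu\notin\wp(K)$, because $K/\Omega(u)$ is purely inseparable. The corresponding
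extension of $K(\!(s)\!)$ is then unramified of degree $p$, and the uniformizer $s$ is not
a norm from it. This is a contradiction, so $c=0$.
\end{proof}

\begin{theorem}\label{dioph}
There is a quadratic map $Q$ with coefficients in $\kappa[X_1,\dots,X_n,s,u]$ such that,
for every $\Omega$ and every $x\in\Omega^n$, the following are equivalent:
\begin{enumerate}[(i)]
\item the specialization $Q_x$ is isotropic over $F$;
\item $Q_x$ is isotropic over $F^+$;
\item $P(x)=0$ for some $P\in\kappa[X_1,\dots,X_n]$ which is not divisible by $X_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a_n=0$, and consider the following projective condition on $x$: there are
$a_1,\dots,a_{n-1}\in\kappa$ and $f_1,\dots,f_n$ such that $\Ser(x,f_i)$ holds for all $i$
and
\[\Null\Bigl(1-\sum_{i=1}^n(x_i-a_i)f_i\Bigr).\]
Restricting $x$ to $\Aff^n$ and applying a Segre embedding, we obtain a closed subscheme
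of a projective space over $\kappa[X,s,u]$. We may define it by forms of a single degree.
Under the corresponding Veronese embedding, whose image is cut out by quadrics, these
forms become linear. Let $Q$ consist of those quadrics and of the squares of those linear
forms. Then $Q_x$ is isotropic over $E\in\{F,F^+\}$ if and only if $x$ is a solution over
$E$.

\smallskip
(i)\imp(ii) This is clear.

\smallskip
(ii)\imp(iii) By Propositions~\ref{ser}.1 and~\ref{null}.1, there are $P_i\in\kappa[X]$
with $\sum_i(x_i-a_i)P_i(x)=1$. The polynomial $P=1-\sum_i(X_i-a_i)P_i$ vanishes at $x$.
It takes the value $1$ at $(a_1,\dots,a_{n-1},0)$, so it is not divisible by $X_n$.

\smallskip
(iii)\imp(i) Choose $a=(a_1,\dots,a_{n-1},0)\in\kappa^n$ with $P(a)\neq0$, and scale $P$ so
that $P(a)=1$. Then $1-P=\sum_i(X_i-a_i)P_i$ for some $P_i\in\kappa[X]$.
Proposition~\ref{ser}.2 gives Laurent polynomials $f_i$ satisfying $\Ser(x,f_i)$ over $F$
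with $\ct(f_i)=P_i(x)$. The Laurent polynomial $1-\sum_i(x_i-a_i)f_i$ has constant term
$P(x)=0$, so Proposition~\ref{null}.2 applies.
\end{proof}

\section{From isotropy to rationality}\label{sec:geom}

Let $Q$ be as in Theorem~\ref{dioph}, consisting of $m$ forms in $N$ variables. We write
the parameters as $x=(\theta,t)$, with $t=x_n$.

\subsection{The family}

Let $e=2+\max(2\ell,\deg_{s,u}Q)$. For an integer $r$, put $J=2r+mN+m$. We fix $r\geq4$
large enough that
\[\binom{r-2}{2}\geq m+J+r\qquad\text{and}\qquad 2r+1>me .\]
Let $b_1,z_1,\dots,b_r,z_r$ be coordinates on $\Aff^{2r}\subseteq\PP^{2r}$, with $s=b_1$
and $u=b_2$. The polynomials $h_i=z_i^\ell-b_i(b_i-1)$ cut out $(C^\circ)^r$. Choose
distinct monomials $\lambda_1,\dots,\lambda_{m+J+r}$ of the form $z_iz_j$ with
$3\leq i<j\leq r$.

Let $y_1,\dots,y_m$ be $N$-tuples of variables, let $v=(v_1,\dots,v_J)$ and let
$w=(w_1,\dots,w_r)$. Define a quadratic map with $m$ components by
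\[\Psi(y,v,w)=\sum_{i=1}^m\lambda_iQ(y_i)
+\Bigl(\sum_{i=1}^J\lambda_{m+i}v_i^2+\sum_{i=1}^r\lambda_{m+J+i}w_i^2\Bigr)
\cdot(1,0,\dots,0).\]

\begin{lemma}\label{springer}
Let $x\in\Omega^n$. If $Q_x$ is anisotropic over $F^+$, then $\Psi_x$ is anisotropic over
$\Omega(C^r)$.
\end{lemma}

\begin{proof}
Expansion at $P_0$ in the last $r-2$ factors embeds $\Omega(C^r)$ in
$F^+(\!(z_3)\!)\cdots(\!(z_r)\!)$. This field has a valuation with group $\ZZ^{r-2}$ and
residue field $F^+$. Write $\Psi_x(y,v,w)$ as a sum of $m+J+r$ vectors, one for each
$\lambda_i$. By Lemma~\ref{residual}, a summand with nonzero argument is nonzero, and its
valuation is congruent to $\val(\lambda_i)$ modulo $2\ZZ^{r-2}$. These classes are
distinct. So, if $(y,v,w)\neq0$, exactly one summand has minimal valuation, and the sum is
nonzero.
\end{proof}

Let $M=mN+J$, and give $\PP^M$ the coordinates $(v_0,y,v)$. Homogenizing
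$\Psi(y,v,v_0h_1,\dots,v_0h_r)$ to degree $e$ in the coordinates of $\PP^{2r}$, we get an
$m$-tuple $\Theta$ of forms of bidegree $(e,2)$ on $\mathbf{P}=\PP^{2r}\times\PP^M$, with
coefficients polynomial in $x$. Let $\Pi\subseteq\mathbf{P}$ be the locus $v=0$. It has
dimension $2r+mN$.

Let $\rho$ be an $m$-tuple of forms of bidegree $(e,2)$ over $\kappa$, all in the ideal
$(v_1,\dots,v_J)$. We define $\mathcal{X}\subseteq\Aff^n\times\mathbf{P}$ by
\begin{equation}\label{family}
\Theta+t\rho=0 .
\end{equation}

\begin{lemma}\label{smooth}
For general $\rho$, the following hold.
\begin{enumerate}
\item The $m\times J$ matrix $\partial\rho/\partial v$ has rank $m$ at every point of $\Pi$.
\item Over some dense open $S\subseteq\Aff^n\setminus\{t=0\}$, the family $\mathcal{X}$ is
smooth, and its geometric fibers are integral Fano varieties.
\end{enumerate}
\end{lemma}

\begin{proof}
At a closed point of $\Pi$, the linear map $\rho\mapsto\partial\rho/\partial v$ is onto the
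space of $m\times J$ matrices. Matrices of rank less than $m$ have codimension
$J-m+1>\dim\Pi$. This proves the first statement. Since $\partial\Theta/\partial v$
vanishes on $\Pi$, the equations \eqref{family} then have Jacobian rank $m$ along $\Pi$whenever $t\neq0$.

Now take $x=(0,\dots,0,1)$ and a closed point $\xi\notin\Pi$. Some $v_i$ is nonzero at
$\xi$, and $\mathcal{O}(e,1)$ is very ample. So the value and the differential of $\rho$ at
$\xi$ can be prescribed arbitrarily. The condition that $\Theta+\rho$ vanishes at $\xi$
with Jacobian rank less than $m$ therefore has codimension
$m+(\dim\mathbf{P}-m+1)>\dim\mathbf{P}$. For general $\rho$ it holds at no $\xi$.

By properness, the set $S$ of parameters with $t\neq0$ over which the Jacobian rank is
everywhere $m$ is open. We have just seen that it is nonempty. The fibers over $S$ are
smooth complete intersections of ample divisors, of positive dimension. So they are
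geometrically connected, hence geometrically integral. Their anticanonical bundle
$\mathcal{O}(2r+1-me,\,M+1-2m)$ is ample.
\end{proof}

We fix such $\rho$ and $S$.

\subsection{Rational fibers}

\begin{proposition}\label{rational}
Let $x\in S(\Omega)$. If $Q_x$ is isotropic over $F$, then $\mathcal{X}_x$ is rational over
$\Omega$.
\end{proposition}

\begin{proof}
Let $E=\Omega(\PP^{2r})$, which contains $F$. The generic fiber $Y$ of
$\mathcal{X}_x\to\PP^{2r}$ is integral, and it suffices to prove that it is rational over
$E$. It is the projective zero locus of the quadratic map $R=\Theta+t\rho$ on $V=E^{M+1}$.

Let $y^0\in F^N$ be a nonzero zero of $Q_x$. Then $R$ vanishes on the $m$-dimensional
subspace
\[\Lambda=\{v_0=0,\ v=0,\ y_i\in Ey^0\text{ for all }i\}.\]
Choose a complement $V'$ containing the coordinate vectors of $v_1,\dots,v_J$. For
$a\in\Lambda$ and $a'\in V'$ we have
\[R(a+a')=B(a')a+R(a'),\]
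where the linear map $B(a'):\Lambda\to E^m$ depends linearly on $a'$.

\begin{claim}
The map $B(a')$ is invertible for some $a'\in V'$.
\end{claim}

\begin{proof}
Suppose not. Choose $B_0=B(a'_0)$ of maximal rank $j<m$. Let $a\neq0$ lie in its kernel,
and let $\mu\neq0$ be a linear form vanishing on its image. For any $a'\in V'$, a suitable
minor of size $j+1$ of $B_0+TB(a')$ has linear term $\mu(B(a')a)\,T$, up to a nonzero
factor. Since $E$ is infinite and $j$ is maximal, this minor vanishes identically. So
$\mu(B(a')a)=0$ for all $a'$.

Taking for $a'$ the coordinate vector of $v_i$, we find that $\mu$ kills
$(\partial R/\partial v_i)(a)=t\,(\partial\rho/\partial v_i)(a)$ for $1\le i\le J$. As $a$
defines a point of $\Pi$, this contradicts Lemma~\ref{smooth}.1.
\end{proof}

The map $a'\mapsto a'-B(a')^{-1}R(a')$ now identifies the dense open subset
$\{\det B\neq0\}$ of $\PP(V')$ with an open subset of $Y$. Its inverse is the projection
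from $\Lambda$.
\end{proof}

\subsection{The generic fiber}

\begin{proposition}\label{irrational}
The geometric generic fiber of $\mathcal{X}\to S$ is not retract rational.
\end{proposition}

\begin{proof}
Let $\theta$ be algebraically independent over $\kappa$, and let $\Omega$ be an algebraic
closure of $\kappa(\theta)$. Put $E=\Omega(C^r)$, and let $\beta\in\Aff^{2r}(E)$ be the
generic point of $(C^\circ)^r$. By Theorem~\ref{dioph}, $Q_{(\theta,0)}$ is anisotropic
over $F^+$. By Lemma~\ref{springer}, the map $\Psi_{(\theta,0)}$, with its coefficients
evaluated at $\beta$, is anisotropic over $E$. It remains so over a simple transcendental
extension of $E$.

Consider the Hahn series fields $K=\Omega(\!(t^\RR)\!)$ and $L=E(\!(t^\RR)\!)$, with
$\val(t)=1$. The field $K$ is algebraically closed, and $L\supseteq K$ is complete. The
point $x=(\theta,t)\in S(K)$ lies over the generic point of $S$. Let $X=\mathcal{X}_x$, and
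assume that $X$ is retract rational, as witnessed by $U\xrightarrow{\iota}U'\to U$. We work
in the affine chart $\Aff^{2r}\times\{v_0=1\}$, which we may assume contains $U$.

The point $\xi$ with base coordinates $\beta$ and with $y=0$, $v=0$ lies in $X(L)$. As $X$
is smooth and geometrically integral, the implicit function theorem shows that every
neighborhood of $\xi$ in $X(L)$ is Zariski dense. Choose $\xi_0\in U(L)$ with
$\val(\xi_0-\xi)>0$. Choose also $\xi_\infty\in U(K)$. The first coordinate of $\beta$ is
not in the residue field $\Omega$ of $K$, so $\val(\xi_\infty-\xi)\leq0$. Applying the
retraction to the line through $\iota(\xi_0)$ and $\iota(\xi_\infty)$, we obtain a point
$\varphi\in U(L(T))$ with $\varphi(0)=\xi_0$ and $\varphi(\infty)=\xi_\infty$.

For $\gamma\in\RR$, let $\val_\gamma$ be the Gauss valuation on $L(T)$ given by
\[\val_\gamma\Bigl(\sum_ia_iT^i\Bigr)=\min_i\,(\val(a_i)+i\gamma).\]
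Its residue field is a simple transcendental extension of $E$. For nonzero $f\in L(T)$,
the function $\gamma\mapsto\val_\gamma(f)$ is continuous. If $f$ vanishes at $0$
(resp.\ at $\infty$), it tends to $+\infty$ as $\gamma\to+\infty$ (resp.\ as
$\gamma\to-\infty$). Hence
\[\delta(\gamma)=\val_\gamma(\varphi-\xi)\]
is continuous, positive for $\gamma\gg0$ and nonpositive for $\gamma\ll0$. Let $\gamma_0$
be its largest zero.

Write $\varphi=(\varphi_{\mathrm{base}},\varphi_y,\varphi_v)$ and
$\psi=(\varphi_y,\varphi_v,h_1(\varphi_{\mathrm{base}}),\dots,h_r(\varphi_{\mathrm{base}}))$.

\begin{claim}
We have $\val_{\gamma_0}(\psi)\geq1/2$.
\end{claim}

\begin{proof}
Let $\gamma>\gamma_0$. Then $\varphi$ is integral for $\val_\gamma$, with residue $\xi$. So
the map $\Psi$, with its coefficients evaluated at $x$ and $\varphi_{\mathrm{base}}$, has
anisotropic reduction. Equation \eqref{family} reads $\Psi(\psi)=-t\rho(\varphi)$. By
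Lemma~\ref{residual}, we get $2\val_\gamma(\psi)\geq1$. Now let $\gamma$ decrease to
$\gamma_0$.
\end{proof}

Since $\delta(\gamma_0)=0$, the point $\varphi_{\mathrm{base}}$ is integral for
$\val_{\gamma_0}$. By the claim, its residue is a point of $(C^\circ)^r$ over a simple
transcendental extension of $E$. As $C$ has positive genus, this point is defined over $E$.

The claim also shows that the minimum defining $\delta(\gamma_0)$ is attained at a
coordinate $f$ of $\varphi_{\mathrm{base}}-\beta$. The residue of $f$ is then some
$c\in E^\times$, so $\val_{\gamma_0}(f-c)>0$. By continuity, $\val_\gamma(f-c)>0$ for
$\gamma$ slightly larger than $\gamma_0$. For such $\gamma$ we get $\val_\gamma(f)=0$,
which contradicts $\delta(\gamma)>0$.
\end{proof}

\section{The main equivalence}

\begin{theorem}\label{main}
For every prime $p$ and every $n\geq1$, there are a dense open subset
$S\subseteq\Aff^n_{\overline{\FF}_p}$ and a smooth projective family $\mathcal{X}\to S$ of
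Fano complete intersections in a product of two projective spaces such that, for every
geometric point $x$ of $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mathcal{X}_x$ is rational;
\item $\mathcal{X}_x$ is retract rational;
\item the coordinates of $x$ are algebraically dependent over $\FF_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the family of Section~\ref{sec:geom}. The implication (i)\imp(ii) is clear, and
(ii)\imp(iii) is Proposition~\ref{irrational}.

Assume (iii). Some nonzero $P\in\kappa[X]$ vanishes at $x$. Since $x_n\neq0$ on $S$, we may
divide $P$ by a power of $X_n$ and assume that $X_n\nmid P$. By Theorem~\ref{dioph}, $Q_x$
is isotropic over $F$. Proposition~\ref{rational} then gives (i).
\end{proof}

\begin{theorem}\label{equiv}
Let $k$ be an algebraically closed field of characteristic $p>0$. The following are
equivalent:
\begin{enumerate}[(i)]
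\item $k$ has finite transcendence degree over $\FF_p$;
\item there is a smooth family of Fano varieties over a dense open subset of $\Aff^1_k$
whose closed fibers are all rational and whose geometric generic fiber is not retract
rational;
\item there is a smooth projective family over an integral $k$-variety whose closed fibers
are all rational and whose geometric generic fiber is not rational.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)\imp(ii) Let $\theta=(\theta_1,\dots,\theta_{n-1})$ be a transcendence basis of $k$.
Pull back the family of Theorem~\ref{main} along the map $\Aff^1_k\to\Aff^n_\kappa$ given
by $t\mapsto(\theta,t)$. The generic point maps to the generic point. So the preimage of
$S$ is dense and open, and the geometric generic fiber is not retract rational. For
$t\in k$, the coordinates of $(\theta,t)$ are algebraically dependent, so every closed
fiber is rational.

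\smallskip
(ii)\imp(iii) This is clear.

\smallskip
(iii)\imp(i) The family descends to some $X_1\to S_1$ over an algebraically closed subfield
$k_1$ of finite transcendence degree. If (i) fails, an algebraic closure of $k_1(S_1)$
embeds in $k$ over $k_1$. This gives a closed point of the base whose fiber is a base change
of the geometric generic fiber of $X_1\to S_1$. The latter is therefore rational, and so is
the geometric generic fiber of the original family. This contradicts (iii).
\end{proof}

\begin{remark}
The family of Theorem~\ref{main} is defined over a finite field $\FF_q$. For $n=2$ it yields
a smooth Fano family over an open subset of the affine line over the global field
$\FF_q(\theta)$. The fiber over every closed point, of whatever degree, is geometrically
rational, whereas the very general fiber over any uncountable algebraically closed
extension is not stably rational. We do not know whether such a family exists over a number
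field.
\end{remark}

\end{document}
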